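\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\mm}{{\bf m}}
\newcommand{\UU}{{\bf U}}
\newcommand{\VV}{{\bf V}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T^N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Energy conservation without regularity of the density]
{Onsager's energy conservation for inhomogeneous Euler equations without regularity of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the conservative half of Onsager's conjecture holds for the density-dependent incompressible Euler equations with no smoothness of the density. If the density is bounded and the velocity belongs to the critical space $L^3_tB^{1/3}_{3,c_0}$ known from the homogeneous case, then the kinetic energy is the same at all times, the initial time included. Vacuum is allowed, and nothing is assumed about the pressure or about regularity in time. The result extends to unbounded densities along the full H\"older scale. In particular a velocity in $L^3_tC^\alpha_x$, $\alpha>\frac13$, conserves energy for every density of finite mass. We also prove the local energy equality, and we give an explicit solution which loses energy at the borderline of our hypotheses.
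\end{abstract}

\maketitle

\section{Introduction}

A smooth ideal fluid keeps its kinetic energy. Turbulent fluids appear to lose energy at a rate which does not vanish with the viscosity, and this suggests that they are described by weak solutions of the Euler equations. Onsager \cite{O} predicted that the dividing line between the two behaviors is one third of a derivative of the velocity.

For fluids of constant density the prediction is now a theorem. Conservation above the exponent $\frac13$ goes back to Eyink \cite{Ey} and Constantin--E--Titi \cite{CET}; see Duchon--Robert \cite{DR} for the local balance. Cheskidov et al.\ \cite{CCFS} reached the critical class $L^3_tB^{1/3}_{3,c_0}$. Below $\frac13$, non-conservative H\"older solutions were constructed by Isett \cite{I} and Buckmaster et al.\ \cite{BDSV} in three dimensions, and by Giri--Radu \cite{GR} in two.

We study the same question for the {\it inhomogeneous} Euler equations
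\begin{equation}\label{Euler}
\begin{split}
&\rho_t+\Dv(\rho\uu)=0,\\
&(\rho\uu)_t+\Dv(\rho\uu\otimes\uu)+\nabla P=0,\\
&\Dv\uu=0,
\end{split}
\end{equation}
on $(0,T)\times\T$, where $\T=\R^N/(2\pi\mathbb Z)^N$ and $N\ge2$, with the data
\begin{equation}\label{data}
\rho|_{t=0}=\rho_0,\qquad \rho\uu|_{t=0}=\mm_0=\rho_0\uu_0 .
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $\uu$ and the pressure $P$. The density is carried by the flow, and a turbulent flow mixes it down to arbitrarily small scales. Bounds on its size are therefore natural hypotheses, while bounds on its derivatives are not.

The known criteria at the exponent $\frac13$ nevertheless pay for the variable density with extra smoothness. Leslie--Shvydkoy \cite{LS} exclude vacuum and put Besov conditions on the density and on the pressure. Feireisl et al.\ \cite{FGSW} allow vacuum. They ask for $\alpha$ derivatives of $\uu$ and $\beta$ derivatives of $\rho$ and $\rho\uu$, in space and time, with $2\alpha+\beta>1$. For a density with no smoothness this requires $\alpha>\frac12$.

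Chen--Yu \cite[Theorem 1.1]{CY}, whose paper is our starting point, obtain conservation up to the initial time under the assumptions
\begin{equation}\label{CYcond}
\rho\in L^\infty_{t,x}\cap L^p_tW^{1,p}_x,\qquad \uu\in L^q_tB^{\alpha,\infty}_q,\qquad \frac1p+\frac3q\le1,\quad\alpha>\frac13,
\end{equation}
together with $\sqrt\rho\,\uu\in L^\infty_tL^2_x$ and $\uu_0\in L^2$. Their second theorem concerns bounded densities and assumes Besov regularity of $\uu$ in time. Nguyen--Nguyen--Tang \cite{NNT} treat critical $L^3$-based velocities when $\rho\in L^\infty_tC^{2/3}_x$ and $P\in L^{3/2}$, with further conditions near vacuum. We refer to \cite{LWY} for criteria in terms of the vorticity, to \cite{IV} for solutions with jumps along hypersurfaces, and to \cite{GK} for convex integration with variable density.

The purpose of this paper is to show that no such payment is needed: the criterion of \cite{CCFS} holds unchanged for every bounded density. The usual proofs test the momentum equation with a mollified velocity. The time derivative then produces the commutator $(\rho\uu)^\varepsilon-\rho^\varepsilon\uu^\varepsilon$ multiplied by $\partial_t\uu^\varepsilon$. For rough $\rho$ this is of size $\varepsilon^{2\alpha-1}$, which explains the exponent $\frac12$. We use different test functions, chosen as follows.

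\subsubsection*{Roughness of the density}
On a time interval of length about $1/M$ we compare $\uu$ with a smooth solution $\vv$ of the {\it homogeneous} Euler equations with $|\nabla\vv|\lesssim M$. The comparison is made through the relative energy $\int\rho|\uu-\vv|^2$, as in the theory of weak--strong uniqueness \cite{L}, and there the density is only a weight. If the error on each of the roughly $M$ intervals is $o(1/M)$, the energy is conserved. Smooth solutions launched from regularized data on short intervals are also the basis of Isett's gluing \cite{I}, which serves the other half of the conjecture.

\subsubsection*{Intermittency of the velocity}
For a velocity in an $L^3$-based space, mollification at a fixed length does not give the required Lipschitz bound with so small an error. We cut the Littlewood--Paley series of $\uu$ at a frequency which depends on the point, and we average over the level $M$. This is a relative of the Lipschitz truncation of \cite{AF,BDF}. For the transport equation, a Lipschitz approximation of the velocity at a variable scale was recently used in place of commutator estimates by Huysmans \cite{Hu}.

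\subsubsection*{Pressure}
Since $\vv$ is divergence-free, $P$ never appears. The pressure $\pi$ of $\vv$ does appear, because $\vv$ solves the equations with the wrong density. We bound $\nabla\pi$ pointwise by a quantity $Q$ which is almost transported by $\vv$, and we add $M^{-2}\int\rho Q^2$ to the relative energy. This closes the estimate with no upper or lower bound on $\rho$.

\subsection{Main results}

By a {\it weak solution} we mean a pair $(\rho,\uu)$ with $\rho\geq0$ and $\rho,\uu,\rho|\uu|^2\in L^1((0,T)\times\T)$ which satisfies \eqref{Euler} in the sense of distributions, the momentum equation being tested only with divergence-free fields. Condition \eqref{data} means that $\rho_0,\mm_0\in L^1(\T)$ and that $(\rho,\rho\uu)(t)\to(\rho_0,\mm_0)$ in distributions as $t\to0$ outside a null set. The energy is
$$E(t)=\int_\T\rho|\uu|^2\,dx .$$
To speak of it at every time we write $\mm=\rho\uu$ and use the formula
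\begin{equation}\label{dual}
E(t)=\sup_{\ww\in C^\infty(\T;\R^N)}\Big\{2\int_\T \ww\cdot d\mm(t)-\int_\T|\ww|^2\,d\rho(t)\Big\}.
\end{equation}
It makes sense when $\rho(t)$ and $\mm(t)$ are measures. When they are functions it gives $\int|\mm|^2/\rho\,dx$, with $0/0=0$, by the Riesz representation theorem in $L^2(\rho(t))$.

Fix $p_1,p_2,q_1,q_2\in[1,\infty]$ with
\begin{equation}\label{exponents}
\frac1{p_i}+\frac3{q_i}\le1,\qquad i=1,2,
\end{equation}
and set $Y=L^{p_1}(0,T;L^{p_2}(\T))$, $X=L^{q_1}(0,T;L^{q_2}(\T))$ and
$$[\uu]=\limsup_{\xi\to0}\,|\xi|^{-1/3}\,\|\uu(\cdot,\cdot+\xi)-\uu\|_X .$$
Only translations in space enter this quantity.

\begin{Theorem}\label{thm1}
Let $(\rho,\uu)$ be a weak solution of \eqref{Euler}--\eqref{data} with $\rho\in Y$ and $\uu\in X$.
\begin{enumerate}
\item[(i)] If $[\uu]<\infty$, the distributional derivative of $E$ is a measure on $(0,T)$ of total variation at most $C\|\rho\|_Y[\uu]^3$. The constant depends only on $N$, $T$ and the exponents.
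\item[(ii)] If $[\uu]=0$, then, after a change on a null set of times, $\rho$ and $\rho\uu$ are weakly-$*$ continuous on $[0,T]$ as measures, and
$$E(t)=\int_\T\rho_0|\uu_0|^2\,dx<\infty\qquad\text{for every }t\in[0,T].$$
\end{enumerate}
\end{Theorem}

\begin{Remark}
Energy is thus conserved in each of the following cases.
\begin{enumerate}
\item[(a)] $\rho\in L^\infty_{t,x}$ and $\uu\in L^3_tB^{1/3}_{3,c_0}$; in particular $\uu\in L^3_tB_3^{\alpha,\infty}$ with $\alpha>\frac13$. These are the hypotheses of \cite{CCFS} and \cite{CET} for constant density.
\item[(b)] $\rho\in L^p_{t,x}$ and $\uu\in L^q_tB_q^{\alpha,\infty}$ with $\frac1p+\frac3q\le1$ and $\alpha>\frac13$. So in \eqref{CYcond} one may replace $W^{1,p}$ by $L^p$, and drop the boundedness of $\rho$ and the assumptions on $\sqrt\rho\,\uu$ and $\uu_0$.
\item[(c)] $\uu\in L^3_tC^\alpha_x$ with $\alpha>\frac13$, and $\rho$ is arbitrary. Indeed, conservation of mass gives $\rho\in L^\infty_tL^1_x$. For such densities \cite{FGSW} requires a H\"older exponent above $\frac12$ in space and time.
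\end{enumerate}
By (a), the time regularity in \cite[Theorem 1.2]{CY} is unnecessary when $\alpha>\frac13$. We make no claim about the part of that theorem with $\alpha\le\frac13$.
\end{Remark}

The local energy balance contains the product $P\uu$. It holds as soon as H\"older's inequality makes this product integrable.

\begin{Theorem}\label{thm2}
In the situation of Theorem \ref{thm1}{\rm(ii)}, suppose that the momentum equation holds in the sense of distributions with a pressure $P\in L^{q_1'}(0,T;L^{q_2'}(\T))$, where primes denote conjugate exponents. Then
\begin{equation}\label{local}
\partial_t\Big(\frac12\rho|\uu|^2\Big)+\Dv\Big[\Big(\frac12\rho|\uu|^2+P\Big)\uu\Big]=0\qquad\text{in }\mathcal D'((0,T)\times\T).
\end{equation}
\end{Theorem}

The exponent $\frac13$ cannot be lowered for any choice of $p_i,q_i$, because of the constant-density solutions of \cite{I,GR}. Our last result concerns the other two features of the hypothesis.

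\begin{Theorem}\label{thm3}
For every $N\ge2$ there is a solution of \eqref{Euler} on $(0,2)\times\T$ with $P=0$, bounded velocity and
$$E(t)=E(0)>0\quad\text{for }t<1,\qquad E(t)=\tfrac14E(0)\quad\text{for }t>1,$$
which has the following properties.
\begin{enumerate}
\item[(a)] $\rho\in L^\infty_tL^1_x$ and $\|\uu(\cdot,\cdot+\xi)-\uu\|_{L^3_tL^\infty_x}\le C|\xi|^{1/3}$.
\item[(b)] $\rho\in L^p_{t,x}$ for all $1\le p<1+\frac1N$, and $\uu\in L^q_tB^{\alpha,\infty}_q$ for all $1\le q<\infty$ and $0<\alpha<\min\{1,\frac{N+1}q\}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By (a), the condition $[\uu]=0$ in Theorem \ref{thm1}(ii) cannot be weakened to $[\uu]<\infty$. In (b) we may take $\alpha>\frac13$ whenever $q<3(N+1)$, and $\frac1p+\frac3q\to1$ as $(p,q)\to(1+\frac1N,3(N+1))$. Hence the constant $1$ in \eqref{exponents} cannot be increased. The density in this example is unbounded. We do not settle whether energy can be lost when $\rho$ is bounded and $[\uu]<\infty$, a question which includes the endpoint problem for constant density.
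\end{Remark}

\section{Besov spaces and three lemmas}\label{sec2}

Functions on $\T$ are regarded as periodic functions on $\R^N$, and convolutions are taken over $\R^N$. For $0<\alpha<1$ the space $B^{\alpha,\infty}_q$ has the norm
$$\|f\|_{L^q}+\sup_{\xi\ne0}|\xi|^{-\alpha}\|f(\cdot+\xi)-f\|_{L^q},$$
and $B^{1/3}_{q,c_0}$ consists of those $f\in B^{1/3,\infty}_q$ for which the quotient tends to zero with $\xi$. Constants in this section depend only on $N$, except in Lemma \ref{lem_average}, where they may also depend on $T$ and the exponents.

Let $\chi$ be smooth and radial, with $\chi=1$ on $\{|\xi|\le\frac12\}$ and $\chi=0$ on $\{|\xi|\ge1\}$. For $j\ge0$ let $\Delta_j$ be the Fourier multiplier with symbol $\chi(2^{-j-1}\xi)-\chi(2^{-j}\xi)$, which vanishes unless $2^{j-1}<|\xi|<2^{j+1}$. We write $f_j=\Delta_jf$, so that $f=\bar f+\sum_{j\ge0}f_j$, where $\bar f$ is the mean. All dyadic indices are nonnegative.

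Let $\PP$ be the Leray projection. Choose a smooth radial $\tilde\chi$, supported in $\{\frac14<|\xi|<4\}$ and equal to $1$ on $\{\frac12\le|\xi|\le2\}$, and let $\Gamma_j$ be $\PP$ composed with the multiplier $\tilde\chi(2^{-j}\xi)$. Then $\Gamma_j\uu_j=\uu_j$ if $\Dv\uu=0$, and $\Delta_k\Gamma_j=0$ if $|j-k|\ge3$.

We measure local sizes with the weights
$$\omega_j(x)=2^{jN}\omega(2^jx),\qquad \omega(x)=c_N(1+|x|^2)^{-\frac N2-\frac14},\qquad\int_{\R^N}\omega\,dx=1 .$$
They satisfy
\begin{equation}\label{weight}
\omega_j(x)\simeq\frac{2^{-j/2}}{(2^{-j}+|x|)^{N+1/2}},\qquad |\nabla\omega_j(x)|\le C\min\{2^j,|x|^{-1}\}\,\omega_j(x).
\end{equation}
Consequently $\omega_j\le C2^{(k-j)/2}\omega_k$ for $k\ge j-4$. Also $\omega_j*\omega_k\le C\omega_k$ for $k\le j$. Indeed, the convolution is at most $\omega_k(0)$, which suffices when $|x|\le2^{-k}$, and it is at most $\omega_j(x/2)+\omega_k(x/2)$, which suffices otherwise. The kernel $K_j$ of a multiplier $\sigma(2^{-j}\xi)$ with $\sigma\in C_c^\infty$ satisfies
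\begin{equation}\label{kernel}
|K_j(x)|+|x||\nabla K_j(x)|\le C(\sigma)\,\omega_j(x).
\end{equation}

Define
$$\av f_j(x)=\big(\omega_j*|f|^2(x)\big)^{1/2}.$$
For fixed $x$ this is a weighted $L^2$ norm of $f$. The facts above, with the inequalities of Jensen and Young, give
\begin{equation}\label{rules}
\begin{gathered}
\omega_j*|f|\le\av f_j,\qquad |f_j|+2^{-j}|\nabla f_j|\le C\av{f_j}_j,\\
\av{\av f_k}_j\le C\av f_k\quad(k\le j),\qquad \av f_j\le C2^{(k-j)/4}\av f_k\quad(k\ge j-4),\\
\|\av f_j\|_{L^q}\le\|f\|_{L^q}\quad(2\le q\le\infty).
\end{gathered}
\end{equation}
To a smooth vector field $\vv$ we attach the two functions
$$L[\vv]=\sum_j2^j\av{\vv_j}_j,\qquad Q[\vv]=\sum_j2^j\av{\vv_j}_j^2 .$$
The first controls the gradient, and the second will control the acceleration.

Now let $\uu\in L^2(\T)$ be divergence-free and let $M>0$. Set
\begin{equation}\label{trunc}
G_j=2^{j/2}+\sum_{k\le j}2^k\av{\uu_k}_k,\qquad
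\uu^M=\bar\uu+\sum_j\Gamma_j\big(\uu_j\one_{\{G_j\le M\}}\big).
\end{equation}
The terms with $2^{j/2}>M$ vanish, so $\uu^M$ is a divergence-free trigonometric polynomial.

\begin{Lemma}\label{lem_trunc}
There is $C_0=C_0(N)$ such that $L[\uu^M]\le C_0M$ everywhere. Moreover,
\begin{align}
|\uu-\uu^M|&\le C\sum_j\omega_j*\big(|\uu_j|\one_{\{G_j>M\}}\big)\quad\text{a.e.},\label{err}\\
\av{\Delta_k\uu^M}_k&\le C\sum_{|j-k|\le2}\beta_j,\qquad\text{where }\beta_j=\av{\uu_j\one_{\{G_j\le M\}}}_j.\label{beta}
\end{align}
\end{Lemma}

\begin{proof}
We have $\uu-\uu^M=\sum_j\Gamma_j(\uu_j\one_{\{G_j>M\}})$ in $L^2$, so \eqref{err} follows from \eqref{kernel}. Likewise $|\Delta_k\uu^M|\le C\sum_{|j-k|\le2}\beta_j$, and \eqref{rules} gives \eqref{beta}. It remains to prove that $\sum_j2^j\beta_j(x)\le CM$ for every $x$.

We use the nearest point argument familiar from potential theory. The sets $A_j=\{G_j\le M\}\subset\R^N$ are closed, and only finitely many of them are nonempty. If all are empty there is nothing to prove. Otherwise choose $n$ and $z\in A_n$ which minimize $2^{-n}+|x-z|$. For every $j$ and every $y\in A_j$,
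$$2^{-j}+2^{-n}+|z-y|\le2^{-j}+(2^{-n}+|x-z|)+|x-y|\le2\,(2^{-j}+|x-y|).$$
By \eqref{weight}, for $y\in A_j$ we therefore have
$$\omega_j(x-y)\le C\omega_j(z-y),\qquad \omega_j(x-y)\le C2^{(n-j)/2}\omega_n(z-y).$$
The first inequality yields
$$\sum_{j\le n}2^j\beta_j(x)\le C\sum_{j\le n}2^j\av{\uu_j}_j(z)\le CG_n(z)\le CM .$$
On $A_j$ we have $2^j|\uu_j|\le CG_j\le CM$. So the second inequality yields $2^j\beta_j(x)\le CM2^{(n-j)/4}$, which we sum over $j>n$.
\end{proof}

For a time-dependent field we apply \eqref{trunc} at each time. The cost of the truncation is
\begin{equation}\label{delta}
\delta_M(s)=\int_\T\rho(s)\Big(|\uu(s)-\uu^M(s)|^2+M^{-2}Q[\uu^M(s)]^2\Big)\,dx .
\end{equation}
The next lemma does not use the evolution equations.

\begin{Lemma}\label{lem_average}
Let $0\le\rho\in Y$, and let $\uu\in X$ be divergence-free with $[\uu]<\infty$. Then $\sum_j\|\uu_j\|_X<\infty$ and
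$$\liminf_{M\to\infty}\,M\int_0^T\delta_M(s)\,ds\le C\|\rho\|_Y[\uu]^3 .$$
\end{Lemma}

\begin{proof}
Put $c_j=2^{j/3}\|\uu_j\|_X$ and $\theta(\xi)=|\xi|^{-1/3}\|\uu(\cdot,\cdot-\xi)-\uu\|_X$. The function $\theta$ is bounded. Since the kernel $K$ of $\Delta_0$ has integral zero,
$$c_j\le\int_{\R^N}|K(\xi)|\,|\xi|^{1/3}\theta(2^{-j}\xi)\,d\xi .$$
Hence $(c_j)$ is bounded, which gives the first assertion, and $\limsup c_j\le C[\uu]$. The sequence
$$\gamma_j=2^{-j/6}+\sum_k2^{-|j-k|/6}c_k$$
is then bounded as well, and $\limsup\gamma_j\le C[\uu]$. Directly from the definitions,
\begin{equation}\label{envelope}
\|G_j\|_X\le C2^{2j/3}\gamma_j,\qquad\sum_{k\ge j}\|\uu_k\|_X\le2^{-j/3}\gamma_j,\qquad\sum_{k\le j}2^k\|\uu_k\|_X^2\le2^{j/3}\gamma_j^2 .
\end{equation}

Let $\Lambda>1$ and $G_j^\Lambda=\min\{G_j,\Lambda\}$. We square \eqref{err}, keep the indicator function only in the factor with the smaller index, and integrate in $M$. This gives, almost everywhere,
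\begin{equation}\label{int1}
\int_0^\Lambda|\uu-\uu^M|^2\,dM\le C\sum_j\big(\omega_j*(|\uu_j|G_j^\Lambda)\big)\sum_{k\ge j}\omega_k*|\uu_k| .
\end{equation}
By \eqref{beta}, $Q[\uu^M]\le C\sum_j2^j\omega_j*(|\uu_j|^2\one_{\{G_j\le M\}})$. When we square this, we keep the indicator only in the factor with the larger index. Since $|\uu_j|\le C2^{-j}G_j$,
$$2^j|\uu_j|^2\int_0^\Lambda M^{-2}\one_{\{G_j\le M\}}\,dM\le2^j|\uu_j|^2G_j^{-1}\one_{\{G_j\le\Lambda\}}\le C2^{-j}G_j^\Lambda .$$
Therefore
\begin{equation}\label{int2}
\int_0^\Lambda M^{-2}Q[\uu^M]^2\,dM\le C\sum_j2^{-j}\big(\omega_j*G_j^\Lambda\big)\sum_{k\le j}2^k\omega_k*|\uu_k|^2 .
\end{equation}

Multiply \eqref{int1} and \eqref{int2} by $\rho$ and integrate in space and time. Both right-hand sides are trilinear, so \eqref{exponents} allows us to use the inequalities of H\"older and Young. Writing $D(M)=\int_0^T\delta_M\,ds$ and using \eqref{envelope}, we find
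$$\int_0^\Lambda D(M)\,dM\le C\|\rho\|_Y\sum_j\gamma_j^2\min\{\gamma_j,2^{-2j/3}\Lambda\}.$$
For $\Lambda=2^{2J/3}$ the last sum is at most $\sum_{j\le J}\gamma_j^3+C\sup_j\gamma_j^2$. Hence
$$\liminf_{M\to\infty}MD(M)\le\liminf_{\Lambda\to\infty}\frac1{\log\Lambda}\int_0^\Lambda D(M)\,dM\le C\|\rho\|_Y\limsup_{j\to\infty}\gamma_j^3 ,$$
and the lemma follows.
\end{proof}

Finally we let the truncated field evolve by the homogeneous equations
\begin{equation}\label{hom}
\vv_t+\vv\cdot\nabla\vv+\nabla\pi=0,\qquad\Dv\vv=0 .
\end{equation}
We use the classical local theory; see \cite[Chapter 17]{Ta} or \cite[Chapter 3]{MB}. Smooth divergence-free data on $\T$ generate a unique smooth solution, forward and backward in time. It depends continuously on the data, and it can be continued as long as $\|\nabla\vv\|_{L^\infty}$ stays bounded. The following lemma is a pointwise counterpart of the a priori estimate in $B^1_{\infty,1}$ of \cite{PP}. Bounds for material derivatives of dyadic pieces in H\"older spaces appear in \cite{I2}.

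\begin{Lemma}\label{lem_flow}
There is $\kappa_0=\kappa_0(N)>0$ with the following property. If $\vv(0)$ is smooth and divergence-free and $L[\vv(0)]\le C_0M$, then the smooth solution of \eqref{hom} exists for $|t|\le\kappa_0/M$. On this interval $Q=Q[\vv(t)]$ is smooth, and pointwise
\begin{equation}\label{flowbounds}
|\nabla\vv|\le CM,\quad|\nabla\pi|\le CQ,\quad|\nabla Q|\le CM^2,\quad|(\partial_t+\vv\cdot\nabla)Q|\le CMQ .
\end{equation}
\end{Lemma}

\begin{proof}
Write $b_j=\av{\vv_j}_j$, $L=L[\vv(t)]$ and $D_t=\partial_t+\vv\cdot\nabla$. As long as $\vv$ is smooth, the series for $Q$ converges with all its derivatives. By \eqref{rules} and \eqref{weight},
\begin{equation}\label{easy}
|\nabla\vv|\le CL,\qquad|\nabla Q|\le C\sum_j2^{2j}b_j^2\le CL^2 .
\end{equation}

{\it The pressure.} For divergence-free $f,g$ set
$$B(f,g)=\nabla(-\Delta)^{-1}\Dv(f\cdot\nabla g)=\nabla(-\Delta)^{-1}\Dv\Dv(f\otimes g).$$
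This form is symmetric and vanishes if one argument is constant. Thus $\nabla\pi=\sum_{j,k}B(\vv_j,\vv_k)$, and it is enough to consider $k\le j$.

If $k\le j-3$, the spectrum of $\vv_j\cdot\nabla\vv_k$ lies in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. By \eqref{kernel} and \eqref{rules},
$$|B(\vv_j,\vv_k)|\le C\omega_j*(|\vv_j||\nabla\vv_k|)\le C2^kb_j\av{b_k}_j\le C2^kb_jb_k .$$
If $j-2\le k\le j$, the spectrum of $\vv_j\otimes\vv_k$ lies in $\{|\xi|\le2^{j+2}\}$. The second expression for $B$ gives
\begin{align*}
|B(\vv_j,\vv_k)|&\le\sum_{i\le j+2}|\Delta_iB(\vv_j,\vv_k)|\le C\sum_{i\le j+2}2^i\av{\vv_j}_i\av{\vv_k}_i\\
&\le C\sum_{i\le j+2}2^i\,2^{(j-i)/2}b_jb_k\le C2^kb_jb_k .
\end{align*}
Summing, we obtain
$$|\nabla\pi|\le C\sum_{k\le j}2^{(k-j)/2}(2^{j/2}b_j)(2^{k/2}b_k)\le CQ .$$

{\it Transport of $b_j$.} Fix $j$ and split $\vv=\vv^\flat+\vv^\sharp$, where $\vv^\sharp=\sum_{k\ge j-3}\vv_k$. The operator $\Pi_j=\PP\Delta_j$ annihilates both $\vv^\flat$ and $\vv^\flat\cdot\nabla\vv^\flat$. Since $\partial_t\vv_j=-\Pi_j(\vv\cdot\nabla\vv)$, it follows that
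$$D_t\vv_j=\big[\vv\cdot\nabla\Pi_j\vv^\sharp-\Pi_j(\vv\cdot\nabla\vv^\sharp)\big]-\Pi_j(\vv^\sharp\cdot\nabla\vv^\flat).$$
If $K_j$ is the kernel of $\Pi_j$, the bracket equals
$$\int_{\R^N}\big((\vv(x)-\vv(y))\cdot\nabla\big)K_j(x-y)\,\vv^\sharp(y)\,dy .$$
Also $\|\nabla\vv^\flat\|_{L^\infty}\le C\|\nabla\vv\|_{L^\infty}$. So \eqref{kernel} gives $|D_t\vv_j|\le C\|\nabla\vv\|_{L^\infty}\av{\vv^\sharp}_j$, and then \eqref{rules} gives
$$\av{D_t\vv_j}_j\le C\|\nabla\vv\|_{L^\infty}\sum_{k\ge j-3}2^{(k-j)/4}b_k .$$
Because $\Dv\vv=0$, we have
$$D_t(b_j^2)=2\,\omega_j*(\vv_j\cdot D_t\vv_j)+\int_{\R^N}(\vv(x)-\vv(y))\cdot\nabla\omega_j(x-y)\,|\vv_j(y)|^2\,dy .$$
By \eqref{weight} the integral is bounded by $C\|\nabla\vv\|_{L^\infty}b_j^2$. Hence
\begin{equation}\label{bj}
|D_t(b_j^2)|\le C\|\nabla\vv\|_{L^\infty}\,b_j\sum_{k\ge j-3}2^{(k-j)/4}b_k .
\end{equation}

{\it Conclusion.} Multiplying \eqref{bj} by $2^j$ and summing, we get
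$$|D_tQ|\le C\|\nabla\vv\|_{L^\infty}\sum_j\sum_{k\ge j-3}2^{(j-k)/4}(2^{j/2}b_j)(2^{k/2}b_k)\le C\|\nabla\vv\|_{L^\infty}Q .$$
Next, \eqref{bj} bounds $|D_t(b_j^2+\epsilon)^{1/2}|$ by $C\|\nabla\vv\|_{L^\infty}\sum_{k\ge j-3}2^{(k-j)/4}b_k$ for every $\epsilon>0$. Integrate along a trajectory of $\vv$, let $\epsilon\to0$, multiply by $2^j$ and sum. With \eqref{easy} this gives
$$\|L(t)\|_{L^\infty}\le C_0M+C\Big|\int_0^t\|L(\tau)\|_{L^\infty}^2\,d\tau\Big| .$$
If $\kappa_0$ is small, then $L\le2C_0M$ for $|t|\le\kappa_0/M$ within the interval of existence. By \eqref{easy} and the continuation criterion, the solution exists on all of $|t|\le\kappa_0/M$, and \eqref{flowbounds} follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $\G\subset(0,T)$ be a set of full measure consisting of Lebesgue points of the map $t\mapsto(\rho,\rho\uu)(t)\in L^1(\T)$, at which $E(t)<\infty$ and $\uu(t)$ is a divergence-free field in $L^{q_2}$. For $s,t\in\G$, smooth $\phi$ and smooth divergence-free $\ww$, the weak formulation gives
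\begin{equation}\label{weak}
\begin{split}
\int_\T\rho\phi\,dx\,\Big|_s^t&=\int_s^t\!\!\int_\T\rho\,(\partial_t+\uu\cdot\nabla)\phi\,dx\,d\tau,\\
\int_\T\rho\uu\cdot\ww\,dx\,\Big|_s^t&=\int_s^t\!\!\int_\T\rho\uu\cdot(\partial_t+\uu\cdot\nabla)\ww\,dx\,d\tau .
\end{split}
\end{equation}

\subsubsection*{The relative energy}
Fix a large $M$ and $s\in\G$. Let $\vv=\vv^s$ be the solution of \eqref{hom} with $\vv^s(s)=\uu^M(s)$. By Lemmas \ref{lem_trunc} and \ref{lem_flow} it exists for $|t-s|\le\kappa_0/M$ and satisfies \eqref{flowbounds}. Define
$$H^s(t)=\int_\T\rho\big(|\uu-\vv|^2+M^{-2}Q^2\big)(t)\,dx .$$
This function is nonnegative and integrable in $t$, and $H^s(s)=\delta_M(s)$. The difference
$$E-H^s=\int_\T\big(2\rho\uu\cdot\vv-\rho|\vv|^2-M^{-2}\rho Q^2\big)\,dx$$
is linear in $(\rho,\rho\uu)$, so its increments can be computed from \eqref{weak}. For $t\in\G$,
$$(E-H^s)\Big|_s^t=\int_s^t\!\!\int_\T\Big(f^s-2M^{-2}\rho\,Q\,(\partial_t+\uu\cdot\nabla)Q\Big)\,dx\,d\tau,$$
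where, by \eqref{hom},
\begin{equation}\label{fs}
f^s=2\rho(\uu-\vv)\cdot(\partial_t+\uu\cdot\nabla)\vv=2\rho(\uu-\vv)\cdot\big((\uu-\vv)\cdot\nabla\vv-\nabla\pi\big).
\end{equation}
From \eqref{flowbounds} we have
\begin{gather*}
|f^s|\le C\rho\big(M|\uu-\vv|^2+Q|\uu-\vv|\big),\\
|(\partial_t+\uu\cdot\nabla)Q|\le CMQ+CM^2|\uu-\vv| .
\end{gather*}
Both terms of the integrand are thus bounded by $CM\rho(|\uu-\vv|^2+M^{-2}Q^2)$. Denoting by $I$ the interval between $s$ and $t$, we conclude that
\begin{equation}\label{key}
\big|E(t)-E(s)-H^s(t)+\delta_M(s)\big|\le C_1M\int_IH^s\,d\tau,\qquad C_1=C_1(N).
\end{equation}

\subsubsection*{Increments of the energy}
Set
$$h=\frac\kappa M,\qquad\kappa=\min\Big\{\kappa_0,\frac1{8C_1}\Big\},$$
and let $s,t\in\G$ with $|t-s|\le h$. By \eqref{key}, for almost every $\tau\in I$,
\begin{equation}\label{Hbound}
H^s(\tau)\le\delta_M(s)+|E(\tau)-E(s)|+C_1M\int_IH^s .
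\end{equation}
We integrate over $I$ and absorb the last term:
\begin{equation}\label{Hint}
\int_IH^s\,d\tau\le2h\,\delta_M(s)+2\int_I|E(\tau)-E(s)|\,d\tau .
\end{equation}
Since $H^s(t)\ge0$, it follows from \eqref{key} and \eqref{Hint} that
$$E(s)-E(t)\le2\delta_M(s)+2C_1M\int_I|E(\tau)-E(s)|\,d\tau .$$
We have not assumed that $s<t$, so the two times may be exchanged. Hence
\begin{equation}\label{twosided}
\begin{split}
|E(t)-E(s)|\le{}&2\delta_M(s)+2\delta_M(t)\\
&+2C_1M\int_I\big(|E(\tau)-E(s)|+|E(\tau)-E(t)|\big)\,d\tau .
\end{split}
\end{equation}

Consider the modulus
$$\Theta(h)=\sup_{0<\sigma\le h}\int_0^{T-\sigma}|E(s+\sigma)-E(s)|\,ds,$$
which is finite because $E\in L^1(0,T)$. Take $t=s+\sigma$ in \eqref{twosided} and integrate in $s$. We get $\Theta(h)\le4\int_0^T\delta_M\,ds+4C_1Mh\,\Theta(h)$. Since $4C_1Mh\le\frac12$,
$$\frac{\Theta(h)}h\le\frac8\kappa\,M\int_0^T\delta_M(s)\,ds .$$
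For $\psi\in C_c^\infty(0,T)$, passing to the limit in difference quotients and using Lemma \ref{lem_average} gives
$$\Big|\int_0^TE\,\psi'\,dt\Big|\le\|\psi\|_{L^\infty}\liminf_{h\to0}\frac{\Theta(h)}h\le C\|\rho\|_Y[\uu]^3\|\psi\|_{L^\infty}.$$
This proves (i).

\subsubsection*{The energy at every time}
Assume now that $[\uu]=0$. By (i), $E$ equals a constant $E_*$ almost everywhere, and we shrink $\G$ so that $E=E_*$ on $\G$. Then \eqref{key} and \eqref{Hint} give
\begin{equation}\label{close}
H^s(t)\le2\delta_M(s)\qquad\text{for }s,t\in\G,\ |t-s|\le h .
\end{equation}
By Lemma \ref{lem_average} there is a sequence of levels along which
\begin{equation}\label{seq}
M\to\infty\qquad\text{and}\qquad M\int_0^T\delta_M(s)\,ds\to0 .
\end{equation}

Fix $t_0\in[0,T]$ and $\epsilon>0$. The set $\{s\in\G:|s-t_0|<h/2\}$ has measure at least $h/2$. For $M$ large in the sequence \eqref{seq}, it therefore contains a point $s$ with $2\delta_M(s)\le\epsilon$. So there is a smooth divergence-free field $\vv$, defined for times near $t_0$, such that
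\begin{equation}\label{near}
\int_\T\rho|\uu-\vv|^2(t)\,dx\le\epsilon\qquad\text{for all }t\in\G\text{ near }t_0 .
\end{equation}

By \eqref{weak}, the mass $\int\rho(t)\,dx$ is constant on $\G$, and $\rho$ extends from $\G$ to a weakly-$*$ continuous curve of nonnegative measures on $[0,T]$. The momentum $\mm(t)$ is bounded in $L^1$ on $\G$ by the Cauchy--Schwarz inequality. In the same way, \eqref{near} gives $\|\mm(t)-\rho(t)\vv(t)\|_{L^1}\le C\sqrt\epsilon$ for $t\in\G$ near $t_0$, and $\rho(t)\vv(t)$ is weakly-$*$ continuous. As $\epsilon$ is arbitrary, $\mm(t)$ has a weak-$*$ limit as $t\to t_0$ in $\G$, and this limit is $\mm(t_0)$ if $t_0\in\G$. Thus $\mm$ also extends continuously to $[0,T]$. By \eqref{data}, the values of the extensions at $t=0$ are $\rho_0$ and $\mm_0$.

For $t\in\G$ and smooth $\ww$,
$$2\int_\T\mm(t)\cdot\ww\,dx-\int_\T\rho(t)|\ww|^2\,dx=E_*-\int_\T\rho|\uu-\ww|^2(t)\,dx .$$
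Letting $t\to t_0$ with $\ww$ fixed, we see that the supremum \eqref{dual} at time $t_0$ is at most $E_*$. Taking instead $\ww=\vv(t)$ and using \eqref{near}, we see that the field $\vv(t_0)$ gives a value at least $E_*-\epsilon$. Hence $E(t_0)=E_*$ for every $t_0\in[0,T]$. For $t_0=0$ this says that $E_*=\int\rho_0|\uu_0|^2\,dx$, and (ii) is proved. \qed

\begin{Remark}
The proof shows that the supremum in \eqref{dual} may be restricted to divergence-free $\ww$. Suppose that the initial momentum is attained only against divergence-free test fields, that $\rho_0$ is bounded, and that $\uu_0\in L^2$ is divergence-free. At $t=0$ the restricted supremum is then $\int\rho_0|\uu_0|^2\,dx$, as one sees by mollifying $\uu_0$. So the energy equality holds for this formulation of \eqref{data} too.
\end{Remark}

\section{Proof of Theorem \ref{thm2}}

We keep the notation of Section \ref{sec3} and let $M\to\infty$ along the sequence \eqref{seq}. The idea is to average the fields $\vv^s$ over $s$. They depend measurably on $s$, since $s\mapsto\uu^M(s)$ is a measurable map into a finite-dimensional space and solutions of \eqref{hom} depend continuously on their data.

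We first need a bound which is uniform in $M$. Let
$$F(s)=\|\uu(s)\|_{L^{q_2}}+\sum_j\|\uu_j(s)\|_{L^{q_2}} .$$
By Lemma \ref{lem_average}, $F\in L^{q_1}(0,T)$. From \eqref{trunc} we have $\|\uu^M(s)\|_{L^{q_2}}\le CF(s)$. Lemma \ref{lem_trunc} gives $Q[\uu^M]\le C_0M\sum_k\av{\Delta_k\uu^M}_k$, and hence $\|Q[\uu^M(s)]\|_{L^{q_2}}\le CMF(s)$. By \eqref{flowbounds}, $Q$ changes by at most a constant factor along the trajectories of $\vv^s$ for $|t-s|\le h$, and the acceleration along them is at most $CQ$. The flow preserves volume and $Mh=\kappa$, so
\begin{equation}\label{Fbound}
\|\vv^s(t)\|_{L^{q_2}}\le CF(s)\qquad\text{for }|t-s|\le h .
\end{equation}

Put $e=\rho|\uu|^2$ and $r^s=\rho|\uu-\vv^s|^2$. Multiply the momentum equation by $2\vv^s$ and the continuity equation by $|\vv^s|^2$, and subtract. With $f^s$ as in \eqref{fs}, we obtain
\begin{equation}\label{localrel}
\partial_t(e-r^s)+\Dv\big[(e-r^s)\uu+2P\vv^s\big]=f^s
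\end{equation}
in the sense of distributions for $|t-s|<h$.

Choose $0\le\zeta\in C_c^\infty(-1,1)$ with integral one, and let $\zeta_h=h^{-1}\zeta(\cdot/h)$. On $(0,T)^2$ consider the measure $d\mu=\zeta_h(t-s)\,ds\,dt$. Both of its marginals are bounded by Lebesgue measure. Define
$$\VV_M(t)=\int_0^T\zeta_h(t-s)\,\vv^s(t)\,ds .$$
Given $\varphi\in C_c^\infty((0,T)\times\T)$, test \eqref{localrel} with $\varphi(t,x)\zeta_h(t-s)$ and integrate in $s$. If $h$ is small, then $\int_0^T\zeta_h(t-s)\,ds=1$ and $\int_0^T\zeta_h'(t-s)\,ds=0$ on the support of $\varphi$. By \eqref{close}, $\int r^s(t)\,dx\le2\delta_M(s)$ and $\int|f^s(t)|\,dx\le CM\delta_M(s)$. Also $\|\zeta_h'\|_{L^1}\le CM$. Therefore
\begin{equation}\label{almost}
\begin{split}
\Big|\int_0^T\!\!\int_\T\big(e\,\varphi_t+(e\uu+2P\VV_M)\cdot\nabla\varphi\big)\,dx\,dt\Big|\qquad&\\
\le C_\varphi\Big(M\int_0^T\delta_M\,ds+J_M\Big),&
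\end{split}
\end{equation}
where $J_M=\iint\int_\T|\uu|\,r^s\,dx\,d\mu$.

To estimate $J_M$, let $Z=L^{z_1}(0,T;L^{z_2}(\T))$ with $\frac1{z_i}=1-\frac2{q_i}$. Then $z_i\le3$, and $\rho\uu\in Z$ by \eqref{exponents}. We split the integral according to whether $|\uu|\le R$ or $|\uu|>R$. Using \eqref{close} on the first part, and \eqref{Fbound} with H\"older's inequality on the second, we get
$$J_M\le2R\int_0^T\delta_M\,ds+C\big\|\rho\uu\one_{\{|\uu|>R\}}\big\|_Z\|F\|_{L^{q_1}}^2 .$$
Letting first $M\to\infty$ and then $R\to\infty$ shows that $J_M\to0$.

It remains to pass to the limit in the pressure term. By \eqref{Fbound}, $\VV_M$ is bounded in $X$. The exponents $q_i'$ are finite, so test functions are dense in $L^{q_1'}(0,T;L^{q_2'})$. It is thus enough to show that $\VV_M\to\uu$ in distributions. For a test field $\Psi$ and small $h$, the integral $\iint\Psi\cdot(\VV_M-\uu)\,dx\,dt$ equals
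$$\iint\!\int_\T\Psi(t)\cdot\Big[\big(\vv^s(t)-\vv^s(s)\big)+\big(\uu^M(s)-\uu(s)\big)+\big(\uu(s)-\uu(t)\big)\Big]\,dx\,d\mu .$$
By \eqref{hom} and \eqref{Fbound}, the first difference contributes at most
$$Ch\|\nabla\PP\Psi\|_{L^\infty}\|F\|_{L^2}^2 .$$
By \eqref{err}, the second contributes at most $C\sum_j\|\uu_j\one_{\{G_j>M\}}\|_{L^1_{t,x}}$, which tends to zero by dominated convergence. The contribution of the third tends to zero by the continuity of translations in $L^1$. We may therefore let $M\to\infty$ in \eqref{almost}, and \eqref{local} follows. \qed

\section{Proof of Theorem \ref{thm3}}

The solution is a cloud of dust which collapses to a point and leaves it at half its former speed. This is compatible with $\Dv\uu=0$ because the cloud is a Cantor set and the vacuum escapes through its gaps. The construction of the velocity profile is of the kind used by Alberti \cite{Al} and Balogh \cite{Ba} to prescribe gradients on sets of positive measure.

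Let $l_n=2^{-n-1}\frac{n+2}{n+1}$. The only cube of generation $0$ is $[-\frac12,\frac12]^N$, of side $l_0=1$. To form generation $n\ge1$, divide each cube of generation $n-1$ into $2^N$ equal cubes $\widetilde S$, and keep in each of them the concentric closed cube $S$ of side $l_n$. The side lengths of $\widetilde S$ and $S$ differ by $2^{-n-1}/(n(n+1))$. Let $\mathcal K$ be the set of points which belong to a cube of every generation. It is compact, it is symmetric about the origin, and its measure is $\lim(2^nl_n)^N=2^{-N}$.

For a cube $S$ of generation $n\geq1$, let $y_S$ be its center, and let $d_S$ be $y_S$ minus the center of its parent. Then $|d_S|\le C2^{-n}$. Choose a smooth $\eta_S$, supported in the interior of $\widetilde S$ and equal to $1$ near $S$, with $|\nabla^k\eta_S|\le C(n^22^n)^k$ for $k=0,1,2$. Define
$$\UU_S^i(y)=\frac1{N-1}\sum_{l=1}^N\partial_l\Big[\eta_S(y)\big(d_S^i\,(y-y_S)^l-d_S^l\,(y-y_S)^i\big)\Big].$$
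The bracket is antisymmetric in $i$ and $l$, so $\Dv\UU_S=0$. Moreover $\UU_S=d_S$ on $S$, and
$$|\UU_S|\le Cn^22^{-n},\qquad|\nabla\UU_S|\le Cn^4 .$$
Let $\UU$ be the sum of the $\UU_S$ over all cubes of all generations $n\ge1$. Within one generation the supports are disjoint. Hence $\UU$ is bounded, divergence-free and supported in $[-\frac12,\frac12]^N$, and for every $0<\alpha<1$
$$|\UU(y+\xi)-\UU(y)|\le C\sum_{n\ge1}\min\{n^22^{-n},n^4|\xi|\}\le C_\alpha|\xi|^\alpha .$$
At a point of $\mathcal K$ the sum telescopes, and so $\UU(y)=y$ on $\mathcal K$.

Now let $\lambda(t)=1-t$ for $0\le t<1$ and $\lambda(t)=(t-1)/2$ for $1<t\le2$. For $x\in[-\pi,\pi]^N$ set
$$\rho(t,x)=\lambda^{-N}\one_{\mathcal K}(x/\lambda),\qquad\uu(t,x)=\lambda'\,\UU(x/\lambda),\qquad P=0,$$
and extend periodically. Clearly $\Dv\uu=0$. The density is the image of Lebesgue measure on $\mathcal K$ under $y\mapsto\lambda(t)y$, and $\uu(t,\lambda y)=\lambda'y$ for $y\in\mathcal K$. Hence, for arbitrary test functions $\phi$ and $\ww$ supported in $(0,2)\times\T$,
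\begin{align*}
\iint\rho\,(\partial_t+\uu\cdot\nabla)\phi\,dx\,dt&=\int_{\mathcal K}\int_0^2\frac d{dt}\big[\phi(t,\lambda y)\big]\,dt\,dy=0,\\
\iint\rho\uu\cdot(\partial_t+\uu\cdot\nabla)\ww\,dx\,dt&=\int_{\mathcal K}\int_0^2\lambda'y\cdot\frac d{dt}\big[\ww(t,\lambda y)\big]\,dt\,dy\\
&=-\frac32\,\ww(1,0)\cdot\int_{\mathcal K}y\,dy=0 .
\end{align*}
Thus \eqref{Euler} holds. The energy $E(t)=\lambda'(t)^2\int_{\mathcal K}|y|^2\,dy$ drops by the factor $4$ at $t=1$.

The mass is constant, and the H\"older bound for $\UU$ with $\alpha=\frac12$ gives
$$\int_0^2\|\uu(t,\cdot+\xi)-\uu(t)\|_{L^\infty}^3\,dt\le C\int_0^2\min\Big\{1,\frac{|\xi|}{\lambda(t)}\Big\}^{3/2}dt\le C|\xi| .$$
This is (a). By scaling,
$$\|\rho(t)\|_{L^p}^p=2^{-N}\lambda^{-N(p-1)},\qquad\|\uu(t)\|_{B^{\alpha,\infty}_q}^q\le C\lambda^{N-\alpha q}.$$
These are integrable in time when $p<1+\frac1N$ and $\alpha q<N+1$, respectively, which is (b). \qed

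\end{document}
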